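\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\cF}{{\cal F}}
\newcommand{\cB}{{\cal B}}
\newcommand{\Var}{\operatorname{Var}}

\title{Rapid Mixing and Polynomial-time Sampling for Two-way Subtable Sum Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Markov basis makes the random walk on a fiber of contingency tables
irreducible, but it does not tell us how long the walk has to run.
We study this question for two-way tables of sample size $N$ with fixed row
sums, column sums and sums over a fixed number of arbitrary subtables.
If the subtable sums are at distance $\delta$ from the boundary of their
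range, we show that the walk of every Markov basis $\cB$ mixes in
$|\cB|N^{O(N/\delta)}$ steps and needs only the moves of degree
$O(N/\delta)$. This order of the degree is best possible. In particular, when
$\delta$ is proportional to $N$, moves of bounded degree give polynomial mixing
for all shapes of the subtables and all margins.
For one subtable we also give a polynomial-time sampler and a fully polynomial
randomized approximation scheme on every fiber, with no condition on $\delta$.
They follow from the fact that the positive hit numbers of an arbitrary board
are log-concave up to a polynomial factor.
\end{abstract}

\section{Introduction}

\citet{DS} proposed to carry out the conditional test of a log-linear model by
a random walk on the fiber of the observed table, with steps taken from a
Markov basis. The method gives a correct answer in the limit because the basis
connects the fiber. It gives an answer in reasonable time only if the walk
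mixes rapidly, and much less is known on this second point.

In this article we consider two-way tables with fixed row sums, column sums and
sums over subtables $S_1,\ldots,S_q$. Such fibers arise from the change-point
models of \citet{Hirotsu}, from block interaction models and from models with
diagonal effects. For one subtable $S$, \citet{HTY} proved that the square-free
moves of degree two form a Markov basis exactly when $S$ is triangular or
$2\times2$ block diagonal, and they asked what happens for other subtables.
\citet{OH} treated the corresponding Gr\"obner bases. Markov bases for the
diagonal and for several block effect models were found by \citet{HTYdiag} and
\citet{OT}. These papers establish connectivity for special shapes. They do not
bound the number of steps.

Recent progress on sampling concerns tables with fixed margins. It includes the
spectral gap of the swap chain for binary tables \citep{FQW} and a
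polynomial-time uniform sampler for arbitrary margins \citep{OpenAI}. The
approximation scheme of \citet{JSV} for the permanent, now extended to common
bases of two matroids \citep{ChenLiu}, allows structural zeros. A subtable sum
is a further constraint, of the kind imposed in the exact matching problem
\citep{PY}, and it is not covered by these results. For general Markov bases,
\citet{Windisch} showed that walks with a fixed basis slow down when the fiber
is dilated. We measure time in terms of the sample size $N$ and the
dimensions of the table.

\begin{example}\label{eg}
Take an $N\times N$ table with all row and column sums equal to one. If $S$ is
the set of cells above the diagonal, the fiber on which the sum over $S$ is $k$
consists of the permutations with $k$ excedances. For $k=\lfloor N/4\rfloor$
these are an exponentially small fraction of all permutations, so one cannot
sample them by shuffling and rejecting. The moves of degree two connect this
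fiber by \citet{HTY}, and we will see that they mix in polynomial time.
If instead $S$ is arbitrary and $k=0$, the size of the fiber is the permanent of
an arbitrary $0$--$1$ matrix. When $S^c$ is a single long cycle, this fiber has
two elements, which differ by a move of degree $N$.
\end{example}

In this paper we prove two results on arbitrary subtables. The first is that,
away from the boundary of the range of the subtable sums, connectivity implies
rapid mixing (Theorem \ref{th:mix}). This holds for every Markov basis and
every fixed $q$, however large or sparse the table is. Only moves of bounded
degree are needed, so no Markov basis has to be computed. The second is that
for $q=1$ every fiber can be sampled and approximately counted in polynomial
time (Theorem \ref{th:sample}). Hence the conditional test of every model
considered by \citet{HTY} can be carried out in polynomial time. The case $k=0$
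of this theorem is the theorem of \citet{JSV} for $0$--$1$ matrices, on which
our algorithm builds. For general $k$ the existence of a table in the fiber was
characterized by \citet{Karzanov}, see also \citet{YMS}, but we know of no
earlier result on sampling or approximate counting.

Our proofs use the canonical path method of \citet{JS}. Necklace splitting
\citep{SW} has been used to construct a single matching with nearly prescribed
color counts \citep{GZ,HST}, and \citet{DJM} used the one-dimensional mountain
climbing problem to construct canonical paths. The main new tool here is a
version of the Stromquist--Woodall theorem that produces a whole path of sets,
in any fixed dimension (Lemma \ref{lem:sweep}).

The rest of the paper has four parts. Section \ref{sec:prelim} fixes the
notation and translates tables into matchings. Section \ref{sec:mix} bounds the
mixing time for $q$ subtables, and Section \ref{sec:one} treats all fibers for
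one subtable. Section \ref{sec:discussion} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fibers, walks and depth}

Let $S_1,\ldots,S_q$ be sets of cells of an $R\times C$ table. For a table
$X=\{x_{ij}\}$ of nonnegative integers put
\[
 x(S)=\sum_{(i,j)\in S}x_{ij},\qquad \kappa(X)=(x(S_1),\ldots,x(S_q)).
\]
We fix row sums $x_{i+}$ and column sums $x_{+j}$ with total $N\ge2$, and a
vector $k\in\mathbb Z^q$. The {\em fiber} $\cF$ is the set of tables with these
margins and with $\kappa(X)=k$. Under the log-linear model with row, column and
subtable effects, the conditional distribution on $\cF$ is the hypergeometric
distribution
\[
 \pi(X)\propto \prod_{i,j}\frac1{x_{ij}!}.
\]

A {\em move} is an integer array whose row sums, column sums and sums over
$S_1,\ldots,S_q$ vanish. Its {\em degree} $\deg B$ is the sum of its positive
entries. A set $\cB$ of moves {\em connects} a fiber if any two tables of the
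fiber are joined by a path inside the fiber with steps in $\cB$. A {\em Markov
basis} is a finite set of moves that connects every fiber. All sets of moves
below are closed under $B\mapsto -B$.

Let $\cB$ be a finite nonempty set of moves. The {\em walk of $\cB$} is the
lazy Metropolis chain on $\cF$. From $X$ it stays put with probability $1/2$.
Otherwise it draws $B\in\cB$ uniformly and, if $X+B\in\cF$, goes to $X+B$ with
probability $\min\{1,\pi(X+B)/\pi(X)\}$. We write $\tau(\varepsilon)$ for the
number of steps after which the walk is within total variation distance
$\varepsilon$ of $\pi$ from every starting table.

\begin{definition}
Let $P\subset\mathbb R^q$ be the convex hull of the vectors $\kappa(X)$, where
$X$ runs over the tables with the given margins. The {\em depth} of a nonempty
fiber $\cF$ is the largest $\delta\ge0$ such that
$k+[-\delta,\delta]^q\subset P$.
\end{definition}

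For $q=1$ the depth is the distance from $x(S)$ to the nearer of its two
extreme values. A subtable whose sum is an affine function of the other sums
and the margins should be dropped before the depth is computed. Since
$P\subset[0,N]^q$, we always have $N/\delta\ge2$.

Throughout the paper $\|\cdot\|$ is the maximum norm and $[n]=\{1,\ldots,n\}$.
The constants in $O(\cdot)$ depend only on $q$.

\subsection{Tables and matchings}

Let $U$ be a set of $N$ vertices, $x_{i+}$ of which have label $i$, and let $V$
be a set of $N$ vertices, $x_{+j}$ of which have label $j$. Let $G$ be the
complete bipartite graph on $U$ and $V$. An edge $e$ with labels $(i,j)$ gets
the weight $w(e)\in\{0,1\}^q$ which records the subtables containing $(i,j)$.
For a set $E$ of edges put $\kappa(E)=\sum_{e\in E}w(e)$.

By a {\em matching} we mean a perfect matching, which we also regard as a
bijection $M:U\to V$. Counting the edges of $M$ by their labels gives a table
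$X(M)$. Put
\[
 \Omega=\{M\mid\kappa(M)=k\}.
\]
A table $X\in\cF$ comes from exactly
$\prod_i x_{i+}!\prod_j x_{+j}!/\prod_{i,j}x_{ij}!$ matchings. Hence the image
of the uniform distribution on $\Omega$ is $\pi$.

For two maps $M,M':U\to V$ let $d(M,M')$ be the number of vertices at which
they differ. Then $\|\kappa(M)-\kappa(M')\|\le d(M,M')$, and at most $N^{2m}$
maps lie within distance $m$ of a given map. Two matchings at distance two are
said to differ by a {\em transposition}.

\subsection{Hybrids of two matchings}

Let $(M,M')$ be an ordered pair of matchings. The components of $M\cup M'$ are
even cycles and single edges. We list the vertices of $U$ as $a_1,\ldots,a_N$
by a fixed rule that depends only on the edge set $M\cup M'$, in such a way
that the vertices of each cycle are consecutive and appear in their cyclic
order. We identify $a_i$ with $i$. For $I\subset[N]$ define
\[
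 \partial I=\{i\in[N-1]\mid \text{exactly one of $i$, $i+1$ is in $I$}\}.
\]
At most $2N^m$ sets $I$ satisfy $|\partial I|\le m$.

Let $\tilde H_I:U\to V$ agree with $M'$ on $I$ and with $M$ on $I^c$. This map
need not be a bijection, and we repair it as follows. Put
$\sigma=M^{-1}\circ M'$. For $a\in I$ let $\sigma_I(a)$ be the first of
$\sigma(a),\sigma^2(a),\ldots$ that lies in $I$, and for $a\notin I$ let
$\sigma_I(a)=a$. The {\em hybrid} $H_I=M\circ\sigma_I$ is a matching. It agrees
with $M$ on $I^c$, and $H_\emptyset=M$, $H_{[N]}=M'$.

\begin{lemma}\label{lem:hybrid}
The hybrids have the following properties.
\begin{enumerate}
\item[{\rm (i)}] $d(H_I,\tilde H_I)\le|\partial I|$.
\item[{\rm (ii)}] If $I$ and $I'$ differ in one element, then
$d(H_I,H_{I'})\le2$.
\item[{\rm (iii)}] Given matchings $H,H'$ and an integer $m$, at most $2N^{5m}$
triples $(M,M',I)$ satisfy $|\partial I|\le m$, $H_I=H$ and $H_{I^c}=H'$.
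\end{enumerate}
\end{lemma}

\begin{proof}
(i) The two maps differ only at vertices $a\in I$ with $\sigma(a)\notin I$.
If a cycle of $\sigma$ has $s\ge1$ such vertices, then $I$ meets it in $s$ arcs,
and the cycle contributes at least $2s-1\ge s$ elements to $\partial I$.

(ii) Adding $a$ to $I$ changes $\sigma_I$ only at $a$ and at the preceding
element of $I$ on its cycle.

(iii) There are at most $2N^m$ choices for $I\subset[N]$, and by (i) at most
$N^{2m}$ choices for each of $\tilde H_I$ and $\tilde H_{I^c}$. These two maps
determine the edge set $M\cup M'$, and hence the list $a_1,\ldots,a_N$.
Together with $I$ they then determine $M$ and $M'$.
\end{proof}

\section{A bound on the mixing time}\label{sec:mix}

In this section $q$ is arbitrary. Our first main result is the following.

\begin{theorem}\label{th:mix}
For each $q$ there is a constant $\gamma$ with the following property. Let
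$S_1,\ldots,S_q$ be arbitrary subtables, let $\cF$ be a nonempty fiber of depth
$\delta>0$, and put $D=\gamma N/\delta$. Let $\cB$ be a finite nonempty set of
moves which contains all moves of degree at most $D$ of some Markov basis. Then
$\cB$ connects $\cF$, and its walk satisfies
\[
 \tau(\varepsilon)\le|\cB|\,N^{D}\,\bigl(1+\log(1/\varepsilon)\bigr)
 \qquad(0<\varepsilon<1).
\]
\end{theorem}

There are at most $(RC+1)^{2m}$ moves of degree at most $m$. Recall that $S$ is
{\em triangular} if its slices in the different rows are totally ordered by
inclusion, and {\em $2\times2$ block diagonal} if it has the form
$(I\times J)\cup(I^c\times J^c)$. Theorem 1 and Proposition 2 of \citet{HTY}
say that in these two cases the square-free moves of degree two form a Markov
basis. We obtain the following consequence.

\begin{corollary}
Fix $q$ and $\eta>0$. On all fibers of depth at least $\eta N$, the walk of the
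set of all moves of degree at most $\gamma/\eta$ mixes in time polynomial in
$R$, $C$, $N$ and $\log(1/\varepsilon)$. If $q=1$ and the subtable is
triangular or $2\times2$ block diagonal, the same holds for the walk of the
square-free moves of degree two.
\end{corollary}

The proof is arranged as follows. In Section \ref{sec:sweep} we join two
matchings by a sequence of hybrids along which $\kappa$ is almost constant. In
Section \ref{sec:correct} we show that a small error in $\kappa$ can be removed
by changing $O(N/\delta)$ edges. Section \ref{sec:proofmix} deduces Theorem
\ref{th:mix}, and Section \ref{sec:sharp} shows that the order of $D$ cannot be
improved.

\subsection{Sweeping a sequence of vectors}\label{sec:sweep}

A {\em sweep} of $[n]$ is a sequence of sets
$\emptyset=I_0,I_1,\ldots,I_T=[n]$ in which consecutive sets differ in exactly
one element. Elements may be removed as well as added. For vectors
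$v_1,\ldots,v_n$ we write $v(I)=\sum_{i\in I}v_i$.

\begin{lemma}\label{lem:sweep}
For each $q$ there is an integer $m_0$ such that, for all $n$ and all
$v_1,\ldots,v_n\in[-2,2]^q$ with $v([n])=0$, some sweep of $[n]$ satisfies
\[
 |\partial I_t|\le m_0\quad\text{and}\quad\|v(I_t)\|\le m_0
 \qquad\text{for all } t.
\]
\end{lemma}

As in \citet{SW}, the proof uses halving and complementation. The difference is
that we halve all sets of a sweep coherently, and that we halve their
boundaries as well.

\begin{proof}
Call the largest of the numbers $|\partial I_t|$ and $\|v(I_t)\|$ the
{\em width} of a sweep. Only finitely many widths occur. Take a sweep
$I_0,\ldots,I_T$ of minimal width $m$. We construct a sweep of width at most
$m/2+O(1)$, which implies $m=O(1)$.

Put $\ell=q+1$. We use the parametrization of \citet{HR}. For a point
$x=(x_0,\ldots,x_\ell)$ of the unit sphere $\mathbb S^\ell$, cut $[0,n]$ into
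consecutive intervals of lengths $nx_0^2,\ldots,nx_\ell^2$, and give the $j$th
interval the sign of $x_j$. Let $s_i(x)\in[-1,1]$ be the integral of this sign
over $[i-1,i]$. The function $s_i$ is continuous and odd. For each $x$ we have
$s_i(x)=\pm1$ for all but at most $\ell$ indices $i$. The sets
\[
 A^+(x)=\{i\mid s_i(x)>0\},\qquad A^-(x)=\{i\mid s_i(x)<0\}
\]
satisfy $|\partial A^\pm(x)|\le2\ell$.

Let $b_i(I)$ be the number of elements of $\{i-1,i+1\}\cap[n]$ outside $I$, so
that $\sum_{i\in I}b_i(I)=|\partial I|$. Define
\[
 f(t,x)=\sum_{i\in I_t}s_i(x)\,\bigl(v_i,\,b_i(I_t)\bigr)\in\mathbb R^{\ell}
\]
for $t=0,\ldots,T$, and interpolate linearly for $t\in[0,T]$. Then $f$ is
continuous and odd in $x$, $f(0,x)=0$, and $\|f(t+1,x)-f(t,x)\|\le4$ for
integers $t$.

We claim that there is a continuous path in $[0,T]\times\mathbb S^\ell$ from
$t=0$ to $t=T$ on which $\|f\|\le1$. The argument is the homotopy proof of the
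Borsuk--Ulam theorem \citep[Section 2.2]{Matousek}. Maps that are odd in $x$
are the sections of a vector bundle of rank $\ell$ over
$[0,T]\times\mathbb{RP}^\ell$. By smooth approximation and the transversality
theorem there is a smooth map $g$, odd in $x$, such that $\|g-f\|\le1$,
$g(0,x)=(x_1,\ldots,x_\ell)/2$, and $0$ is a regular value of $g$ and of its
restriction to the boundary. The zero set of $g$ in
$[0,T]\times\mathbb{RP}^\ell$ is a compact one-dimensional manifold whose
boundary points are its points with $t\in\{0,T\}$. It has exactly one point
with $t=0$. The component of this point is therefore an arc ending at $t=T$. A
lift of this arc to $[0,T]\times\mathbb S^\ell$ proves the claim.

Take sufficiently close successive points on the path and round their first
coordinates to the nearest integer. We obtain pairs $(t_j,x^j)$,
$j=0,\ldots,p$, with integers $t_j$ such that $t_0=0$, $t_p=T$ and
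\[
 |t_{j+1}-t_j|\le1,\qquad
 \max_i|s_i(x^{j+1})-s_i(x^j)|<1,\qquad \|f(t_j,x^j)\|\le3 .
\]
Put $J_j^\pm=I_{t_j}\cap A^\pm(x^j)$. The indicator function of $A^\pm(x^j)$
equals $(1\pm s_i(x^j))/2$ for all but at most $\ell$ indices $i$. Hence the
bound on $f$ gives
\[
 \|v(J_j^\pm)\|\le m/2+O(1),\qquad
 \sum_{i\in J_j^\pm}b_i(I_{t_j})\le m/2+O(1).
\]
A neighbor of an element of $J_j^\pm$ which is not in $J_j^\pm$ lies outside
$I_{t_j}$ or outside $A^\pm(x^j)$. Therefore
\[
 |\partial J_j^\pm|\le\sum_{i\in J_j^\pm}b_i(I_{t_j})+2\ell\le m/2+O(1).
\]

If $s_i(x^j)=\pm1$, then $s_i(x^{j+1})$ has the same sign. So $J_j^+$ and
$J_{j+1}^+$ differ in at most $\ell+1$ elements, and so do $J_j^-$ and
$J_{j+1}^-$. Since $I_T=[n]$, the sets $J_p^+$ and $[n]\setminus J_p^-$ differ
in at most $\ell$ elements. Thus the sequence
\[
 \emptyset=J_0^+,\ \ldots,\ J_p^+,\ [n]\setminus J_p^-,\ \ldots,\
 [n]\setminus J_0^-=[n]
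\]
has steps of size at most $\ell+1$. Complementation preserves $|\partial I|$
and, because $v([n])=0$, also $\|v(I)\|$. Delete the trivial steps and break
the others into changes of one element. The result is a sweep of width at most
$m/2+O(1)$.
\end{proof}

By cutting out loops we may assume that the sets $I_t$ in Lemma \ref{lem:sweep}
are distinct, so that $T\le2n^{m_0}$. For a pair of matchings $(M,M')$ we apply
the lemma to
\[
 v_i=w(a_i,M'(a_i))-w(a_i,M(a_i))-\frac{\kappa(M')-\kappa(M)}N
 \qquad(i\in[N]).
\]
With $\alpha=|I|/N$ we have
$\kappa(\tilde H_I)=(1-\alpha)\kappa(M)+\alpha\kappa(M')+v(I)$. By Lemma
\ref{lem:hybrid}(i), whenever $I$ is a set of the sweep or the complement of
one,
\begin{equation}\label{eq:line}
 \|\kappa(H_I)-(1-\alpha)\kappa(M)-\alpha\kappa(M')\|\le2m_0,
 \qquad d(M,H_I)\le\alpha N .
\end{equation}

\subsection{Correcting a matching}\label{sec:correct}

We first reduce the error in $\kappa$ to the constant $c_1=(q+1)(2m_0+1)$. Let
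$G'$ be a complete bipartite subgraph of $G$ with $n\ge2$ vertices on each
side. Write $P(G')$ for the convex hull of the vectors $\kappa(M)$ over the
matchings $M$ of $G'$. Thus $P(G)=P$.

\begin{lemma}\label{lem:approx}
Let $\beta,\delta'>0$. Suppose that $y+[-\delta',\delta']^q\subset P(G')$ and
that $M$ is a matching of $G'$ with $\|\kappa(M)-y\|\le\beta$. Then $G'$ has a
matching $H$ with
\[
 \|\kappa(H)-y\|\le c_1,\qquad d(M,H)\le\beta n/\delta' .
\]
\end{lemma}

\begin{proof}
Along a sweep, $|I_t|$ takes every value from $0$ to $n$. Apply
(\ref{eq:line}) in $G'$ with $|I_t|=\lfloor\alpha n\rfloor$. For any matchings
$L,L'$ and any $\alpha\in[0,1]$ this gives a matching $H$ with
\begin{equation}\label{eq:interp}
 \|\kappa(H)-(1-\alpha)\kappa(L)-\alpha\kappa(L')\|\le2m_0+1,
 \qquad d(L,H)\le\alpha n .
\end{equation}
The point $y^*=y+(\delta'/\beta)(y-\kappa(M))$ lies in $P(G')$. By
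Carath\'eodory's theorem it is a convex combination of the weights of $q+1$
matchings. Using (\ref{eq:interp}) $q$ times, we find a matching $M'$ with
$\|\kappa(M')-y^*\|\le q(2m_0+1)$. For $\alpha=\beta/(\beta+\delta')$ we have
$y=(1-\alpha)\kappa(M)+\alpha y^*$. One more use of (\ref{eq:interp}), with
$L=M$ and $L'=M'$, proves the lemma.
\end{proof}

The remaining error is removed by a few transpositions set aside in advance.
There can be divisibility obstructions. We handle them by separating the
frequent transpositions from the rare ones, in the spirit of the lattice method
for hypergraph matchings \citep{KKM}.

\begin{lemma}\label{lem:correct}
Suppose that $\cF$ is nonempty and has depth $\delta>0$. Then every matching
$M$ with $\|\kappa(M)-k\|\le2m_0$ is within distance $O(N/\delta)$ of $\Omega$.
\end{lemma}

\begin{proof}
A {\em square} is a quadruple $(a,a',b,b')$ of distinct vertices with
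$a,a'\in U$ and $b,b'\in V$. Its {\em type} is
\[
 w(ab)+w(a'b')-w(ab')-w(a'b)\in\{-2,\ldots,2\}^q .
\]
To {\em switch} the square is to replace the edges $ab',a'b$ by $ab,a'b'$.
There are finitely many sets $\Theta\subset\{-2,\ldots,2\}^q$ with
$\Theta=-\Theta$. Hence there is an integer $n_0\ge1$, depending only on $q$,
such that for each of them every vector of norm at most $c_1$ in the group
generated by $\Theta$ can be written as
\begin{equation}\label{eq:lattice}
 \sum_{\theta\in\Theta}n_\theta\,\theta,\qquad n_\theta\in\{0,\ldots,n_0\}.
\end{equation}
Put $n_1=4\cdot5^qn_0$.

Fix $M^*\in\Omega$. We build a set $W\subset M^*$, starting from
$W=\emptyset$. Let $G_1$ be the graph obtained from $G$ by deleting the
vertices of $W$. Suppose that some type occurs in $G_1$, but that $G_1$ does
not contain $n_1$ vertex-disjoint squares of this type. Then we take a maximal
family of such squares and add to $W$ all edges of $M^*$ that meet them. This
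adds fewer than $4n_1$ edges, and the type no longer occurs in $G_1$. After at
most $5^q$ rounds, each type occurring in $G_1$ has $n_1$ disjoint squares in
$G_1$. Let $\Theta$ be the set of these types. Clearly $\Theta=-\Theta$.

Choose $n_0$ squares in $G_1$ of each type in $\Theta$, all vertex-disjoint.
This can be done greedily, since before each choice fewer than $n_1$ vertices
have been used. Let $E$ consist of $W$ and the edges $ab',a'b$ of the chosen
squares. Then $|E|\le\omega$, where $\omega=5^q(4n_1+2n_0)$.

If $\delta\le6\omega$, the lemma is trivial, because any two matchings are
within distance $N\le6\omega N/\delta$. Assume $\delta>6\omega$, and let $G_2$
be obtained from $G$ by deleting the vertices of $E$. It has at least
$2\delta-\omega\ge2$ vertices on each side. A matching $L$ of $G$ becomes a
matching $L^\circ$ of $G_2$ if we delete its at most $2\omega$ edges meeting
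$E$ and pair up the vertices of $G_2$ left uncovered. We have
\[
 \|\kappa(L)-\kappa(L^\circ)\|\le2\omega,\qquad d(L,L^\circ\cup E)\le2\omega .
\]
Hence $P\subset P(G_2)+[-2\omega,2\omega]^q$. Comparing support functions, we
see that $P(G_2)$ contains $k+[-(\delta-2\omega),\delta-2\omega]^q$. So the
point $y=k-\kappa(E)$ satisfies
\[
 y+[-\delta/2,\delta/2]^q\subset P(G_2),\qquad
 \|\kappa(M^\circ)-y\|\le2m_0+3\omega .
\]
By Lemma \ref{lem:approx}, $G_2$ has a matching $H$ with
$\|\kappa(H)-y\|\le c_1$ and $d(M^\circ,H)=O(N/\delta)$.

The matchings $H\cup E$ and $M^*$ both contain $W$, so one is obtained from the
other by transpositions inside $G_1$. Therefore the vector
\[
 \kappa(M^*)-\kappa(H\cup E)=y-\kappa(H)
\]
lies in the group generated by $\Theta$, and it has the form
(\ref{eq:lattice}). In $H\cup E$, switch $n_\theta$ of the chosen squares of
each type $\theta$. The result belongs to $\Omega$, and its distance from $M$
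is at most $3\omega+d(M^\circ,H)=O(N/\delta)$.
\end{proof}

\subsection{A proof of Theorem \ref{th:mix}}\label{sec:proofmix}

Let $\Omega^+=\{M\mid\|\kappa(M)-k\|\le2m_0\}$. By Lemma \ref{lem:correct}
there are an integer $\rho=O(N/\delta)$ and a map $\Phi:\Omega^+\to\Omega$ such
that $d(M,\Phi(M))\le\rho$ and $\Phi$ is the identity on $\Omega$. In
particular $|\Omega^+|\le N^{2\rho}|\Omega|$. Put $D_0=2\rho+2$. We take
$\gamma$ so large that $D\ge D_0$.

For each pair $(M,M')\in\Omega\times\Omega$ fix a sweep as in Section
\ref{sec:sweep}. By (\ref{eq:line}), both $H_{I_t}$ and $H_{I_t^c}$ lie in
$\Omega^+$. The matchings $L_t=\Phi(H_{I_t})$ form a path from $M$ to $M'$ in
$\Omega$ with at most $2N^{m_0}$ steps. By Lemma \ref{lem:hybrid}(ii),
$d(L_t,L_{t+1})\le D_0$.

Fix $L\in\Omega$. If $L_t=L$, there are at most $N^{2\rho}$ possibilities for
$H_{I_t}$ and at most $|\Omega^+|$ for $H_{I_t^c}$. By Lemma
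\ref{lem:hybrid}(iii),
\begin{equation}\label{eq:load}
 \#\{(M,M',t)\mid L_t=L\}\le2N^{4\rho+5m_0}|\Omega| .
\end{equation}

Let $\phi$ be a real function on $\cF$, and write $\phi(M)$ for $\phi(X(M))$.
Put
\[
 \psi(X)=\max\{(\phi(X)-\phi(Y))^2\mid Y\in\cF,\ \deg(X-Y)\le D_0\}.
\]
Since $\deg(X(L_t)-X(L_{t+1}))\le D_0$, the Cauchy--Schwarz inequality and
(\ref{eq:load}) give
\begin{align}
 \Var_\pi\phi&=\frac1{2|\Omega|^2}\sum_{M,M'\in\Omega}(\phi(M)-\phi(M'))^2
 \le\frac{N^{m_0}}{|\Omega|^2}\sum_{M,M'\in\Omega}\sum_t\psi(X(L_t))\notag\\
 &\le2N^{4\rho+6m_0}\sum_{X\in\cF}\pi(X)\psi(X).\label{eq:var}
\end{align}

We now compare the last sum with the Dirichlet form
\[
 {\cal E}(\phi)=\frac12\sum_{X,Y\in\cF}\pi(X)Q(X,Y)(\phi(X)-\phi(Y))^2,
\]
where $Q$ is the transition matrix of the walk of $\cB$. We need two
observations.
\begin{enumerate}
\item[(a)] If $X,X'\in\cF$ and $\deg(X-X')\le D_0$, then
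$\pi(X)\le N^{D_0}\pi(X')$. This is clear from
$\pi(X)/\pi(X')=\prod x'_{ij}!/x_{ij}!$.
\item[(b)] For given $X'\in\cF$, at most $N^{2D_0}$ tables $X\in\cF$ satisfy
$\deg(X-X')\le D_0$. Indeed, fix a matching with table $X'$. Each such $X$ is
the table of a matching obtained from it by rearranging at most $D_0$ edges.
\end{enumerate}

For $X\in\cF$ choose $Y$ attaining the maximum in $\psi(X)$, and let $Z$ be the
cellwise minimum of $X$ and $Y$. The tables $X-Z$ and $Y-Z$ lie in a common
fiber of sample size $D_1=\deg(X-Y)\le\min\{D_0,N\}$. This fiber has at most
$D_1!\le N^{D_0}$ elements. The Markov basis in the theorem connects it, and
the moves used there have degree at most $D_1$, so they belong to $\cB$. Adding
$Z$, we obtain a path from $X$ to $Y$ in $\cF$ with at most $N^{D_0}$ steps,
all in $\cB$, and with no repeated table. Every table $X'$ on it satisfies
$\deg(X-X')\le D_0$. By (a), each step $(X',X'')$ of this path satisfies
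\[
 \pi(X')Q(X',X'')=\frac{\min\{\pi(X'),\pi(X'')\}}{2|\cB|}
 \ge\frac{\pi(X)}{2|\cB|N^{D_0}} .
\]
By (b), a given step is used for at most $N^{2D_0}$ tables $X$. The
Cauchy--Schwarz inequality now gives
\[
 \sum_{X\in\cF}\pi(X)\psi(X)\le4|\cB|N^{4D_0}{\cal E}(\phi).
\]

Together with (\ref{eq:var}), this shows
$\Var_\pi\phi\le\lambda\,{\cal E}(\phi)$ for all $\phi$, with
$\lambda=|\cB|N^{O(N/\delta)}$. Hence $\cB$ connects $\cF$ and the spectral gap
is at least $1/\lambda$. The walk is lazy and reversible, and
$\min_X\pi(X)\ge1/N!$. The standard spectral bound \citep[Chapter 12]{LP} gives
$\tau(\varepsilon)\le\lceil\lambda\log(N!/\varepsilon)\rceil$. Since $N\ge2$
and $N/\delta\ge2$, the theorem follows for sufficiently large $\gamma$. \qed

\subsection{Sharpness of the degree bound}\label{sec:sharp}

\begin{proposition}\label{prop:sharp}
Let $q=2$. For all integers $n,L\ge2$ there is a fiber with $N=3nL$ and depth
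$\delta\ge n/3$ which is not connected by the moves of degree less than $L$.
In particular, it requires a move of degree at least $N/(9\delta)$.
\end{proposition}

\begin{proof}
Take an $N\times N$ table with all margins equal to one, so that tables are
matchings. Let $\Gamma\subset G$ be a disjoint union of $n$ paths and $2n$
cycles, each with $2L$ vertices. Color the edges of each component alternately
red and blue, with both end edges of a path red. Color the edges outside
$\Gamma$ green. Let $S_1$ be the set of green edges and $S_2$ the set of red
edges.

Let $M$ consist of the red edges of the cycles, the blue edges of the paths,
and the green edges joining the two ends of each path. Put $k=\kappa(M)$.
Consider three operations.
\begin{enumerate}
\item[(a)] Replace the blue edges and the green edge of a path by its red
edges. This changes $\kappa$ by $(-1,L)$.
\item[(b)] Replace the red edges of a cycle by its blue edges. This changes
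$\kappa$ by $(0,-L)$.
\item[(c)] Transpose a blue edge with the green edge of a path in another
component. This changes $\kappa$ by $(1,0)$.
\end{enumerate}
They show that $P-k$ contains $(-n,nL)$, $(-n,-nL)$ and $(n,0)$. The triangle
with these vertices contains $[-n/3,n/3]^2$, so $\delta\ge n/3$. Applying (a),
(b) and (c) once each gives a matching in $\Omega$ whose intersection with
$\Gamma$ is not $M\cap\Gamma$.

Now let $M_1,M_2\in\Omega$ satisfy $M_1\cap\Gamma=M\cap\Gamma$ and
$d(M_1,M_2)<L$. It suffices to show that $M_2\cap\Gamma=M_1\cap\Gamma$. The
symmetric difference of these two sets consists of alternating paths and
cycles. A cycle, or a path with more edges from $M_2$ than from $M_1$, would be
a whole component of $\Gamma$ and would contain $L$ edges of
$M_2\setminus M_1$. So neither occurs. The two sets have the same size $N-n$,
and hence every component of the difference is a path of even length. Such a
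path starts at a vertex not covered by $M\cap\Gamma$, that is, at an end of a
path of $\Gamma$. Its edges from $M_2$ are red and its edges from $M_1$ are
blue. Since $M_1$ and $M_2$ have equally many red edges, the difference is
empty.
\end{proof}

\section{Sampling from every fiber for one subtable}\label{sec:one}

In this section $q=1$ and $S=S_1$, and we make no assumption on the depth.

\begin{theorem}\label{th:sample}
There are randomized algorithms which, given an arbitrary subtable $S$,
arbitrary margins, an integer $k$ and $0<\varepsilon<1$, do the following.
\begin{enumerate}
\item[{\rm (i)}] If $\cF\ne\emptyset$, output a table whose distribution is
within total variation distance $\varepsilon$ of $\pi$, in time polynomial in
$R$, $C$, $N$ and $\log(1/\varepsilon)$.
\item[{\rm (ii)}] Estimate $\sum_{X\in\cF}\prod_{i,j}1/x_{ij}!$ within a factor
$1\pm\varepsilon$ with probability at least $3/4$, in time polynomial in $R$,
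$C$, $N$ and $1/\varepsilon$.
\end{enumerate}
\end{theorem}

Call an edge of $G$ {\em red} if its weight is $1$ and {\em blue} otherwise.
Let $h_j$ be the number of matchings with $j$ red edges, and put
$h(t)=\sum_jh_jt^j$. In rook theory the $h_j$ are the {\em hit numbers} of the
board of red edges. For $t>0$ let
\[
 \mu_t(M)=t^{\kappa(M)}/h(t).
\]
The restriction of $\mu_t$ to $\Omega$ is uniform, and $h(t)$ is a permanent.
So we can sample from $\mu_t$ and reject unless $\kappa(M)=k$. This strategy is
well known, see for example \citet{JPSS}. The difficulty is to show that the
sample is accepted often enough for some $t$.

\begin{theorem}\label{th:hit}
For every red-blue coloring of $G$ and every $k$ with $h_k>0$, there is
$t\in[1/N!,N!]$ such that
\[
 \mu_t(\Omega)=\frac{h_kt^k}{h(t)}\ge2^{-21}N^{-23}.
\]
Consequently, for all $i<k<j$,
\[
 h_k\ge2^{-21}N^{-23}\,h_i^{(j-k)/(j-i)}\,h_j^{(k-i)/(j-i)} .
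\]
\end{theorem}

For Ferrers boards $h(t)$ has only real zeros \citep{HOW}, and so the hit
numbers are log-concave. In general they are not even unimodal. For a
$2\times2$ block diagonal board every second hit number vanishes.

Section \ref{sec:gap} shows that a value of $\kappa$ skipped by a transposition
is attained nearby, if it is attained at all. We prove Theorem \ref{th:hit} in
Section \ref{sec:proofhit} and Theorem \ref{th:sample} in Section
\ref{sec:proofsample}.

\subsection{Filling a gap}\label{sec:gap}

The following lemma is a local counterpart of the existence theorem of
\citet{Karzanov}. We give a direct proof.

\begin{lemma}\label{lem:gap}
Suppose that $h_k>0$, and that $H$ and $H^*$ differ by a transposition and
satisfy $\kappa(H)=k-1$, $\kappa(H^*)=k+1$. Then some matching in $\Omega$
differs from $H$ only at the two transposed vertices of $U$ and at most three
others.
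\end{lemma}

\begin{proof}
Number $U$ and $V$ so that $H$ is the identity and $H^*=(1\,2)$. Write $w_{ij}$
for the weights. Then $w_{11}=w_{22}=0$ and $w_{12}=w_{21}=1$. The {\em gain}
of a permutation $M$ is $\kappa(M)-\kappa(H)$. Suppose that the lemma fails.
Then no permutation moving at most three indices other than $1,2$ has gain $1$.

For $i\ge3$, the transpositions $(1\,i)$, $(2\,i)$ and the cycles $(1\,2\,i)$,
$(2\,1\,i)$ have gains
\[
 w_{1i}+w_{i1}-w_{ii},\quad w_{2i}+w_{i2}-w_{ii},\quad
 1+w_{2i}+w_{i1}-w_{ii},\quad 1+w_{1i}+w_{i2}-w_{ii}.
\]
None of these equals $1$. Therefore
\begin{equation}\label{eq:types}
\begin{array}{ll}
 w_{ii}=0\ \Rightarrow\ w_{1i}=w_{i1},\ w_{2i}=w_{i2},&
 \text{and these four entries are not all $0$;}\\[2pt]
 w_{ii}=1\ \Rightarrow\ w_{2i}=w_{i1},\ w_{1i}=w_{i2},&
 \text{and these four entries are not all $1$.}
\end{array}
\end{equation}

Suppose first that for some $i\ge3$ the four entries
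$w_{1i},w_{2i},w_{i1},w_{i2}$ are equal. The statement of the lemma is
unchanged if we exchange the two colors and the roles of $H$ and $H^*$, and
replace $k$ by $N-k$. So we may assume that $w_{ii}=0$ and that the four
entries equal $1$. If $w_{jj}=1$ for some $j$, then (\ref{eq:types}) gives
$w_{1j}=w_{j2}=0$ or $w_{2j}=w_{j1}=0$. Accordingly $(1\,j\,2\,i)$ or
$(2\,j\,1\,i)$ has gain $1$, a contradiction. Hence all $w_{jj}$ vanish and
$k=1$. The reflexive relation $w_{ab}=0$ is symmetric, since otherwise a
transposition has gain $1$. It is transitive, since otherwise a $3$-cycle has
gain $1$. Thus it is an equivalence relation. A cycle which leaves an
equivalence class must also return to it, so no permutation has exactly one red
edge. This contradicts $h_1>0$.

In the remaining case, (\ref{eq:types}) shows that
\[
 \hat w_{ij}=|w_{i1}-w_{1j}|
\]
agrees with $w_{ij}$ in the first two rows, in the first two columns and on the
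diagonal. The total $\hat w$-weights of all permutations have the same parity.
Since $\kappa$ takes both values $k-1$ and $k$, there is a cell with
$w_{ij}\ne\hat w_{ij}$. Necessarily $i,j\ge3$ and $i\ne j$. The number
$\Delta=\hat w_{ij}+\hat w_{ji}-\hat w_{ii}-\hat w_{jj}$ is even. Hence
$\Delta\in\{-2,0\}$ if $\hat w_{ij}=0$, and $\Delta\in\{0,2\}$ if
$\hat w_{ij}=1$.

For $s,s'\in\{0,1\}$ consider the permutation of $\{1,2,i,j\}$ with the cells
\[
 (i,j),\qquad(j,1+s),\qquad(2-s',2-s),\qquad(1+s',i).
\]
The last three cells have total weight $|w_{j1}-s|+|s-s'|+|s'-w_{1i}|$. With
$s'=w_{j1}$, the two choices of $s$ give $\hat w_{ji}$ and $\hat w_{ji}+2$. So
both
\[
 w_{ij}-\hat w_{ij}+\Delta\quad\text{and}\quad w_{ij}-\hat w_{ij}+\Delta+2
\]
occur as gains. For either value of $\hat w_{ij}$, one of them is $1$. This
contradiction proves the lemma.
\end{proof}

\subsection{A proof of Theorem \ref{th:hit}}\label{sec:proofhit}

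The second assertion follows from the first, because $h(t)$ is at least any
weighted geometric mean of $h_it^i$ and $h_jt^j$. We prove the first.

If $k$ is the least value of $\kappa$, then $t=1/N!$ gives
$\mu_t(\Omega)\ge1/2$. If it is the greatest value, we take $t=N!$. Otherwise,
by continuity, we can choose $t$ such that
\begin{equation}\label{eq:balance}
 \mu_t(\kappa<k)=\mu_t(\kappa>k).
\end{equation}
Exchanging the colors replaces $t$ by $1/t$, so we may assume $t\le1$. Then
(\ref{eq:balance}) gives $t^{k-1}\le N!\,t^{k+1}$, and hence $t\ge1/N!$. We
write $\mu=\mu_t$ and distinguish two cases.

\medskip\noindent
{\em Case 1: $t<1/(16N^2)$.}
Draw $M$ from $\mu$ and mark each of its blue edges independently with
probability $t$. Let $F$ be the set of unmarked blue edges of $M$, and put
$J=N-|F|$. Then
\begin{equation}\label{eq:couple}
 \Pr(J\ne\kappa(M))\le Nt\le\frac1{8(N+1)} .
\end{equation}
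The probability of a pair $(M,F)$ is $t^{N-|F|}(1-t)^{|F|}/h(t)$. Let $r_i$ be
the number of sets of $i$ disjoint blue edges in $G$. A set of $N-j$ disjoint
edges extends to a matching in $j!$ ways, so
\[
 \Pr(J=j)=\frac{r_{N-j}\,j!\,t^j(1-t)^{N-j}}{h(t)}
 =\frac{r_{N-j}}{\binom Nj}\cdot\frac{N!}{(N-j)!}\cdot
 \frac{t^j(1-t)^{N-j}}{h(t)} .
\]
By the theorem of \citet{HL}, the polynomial $\sum_ir_iz^i$ has only real
zeros. Its degree is at most $N$. By Newton's inequalities the sequence
$r_i/\binom Ni$ is log-concave, and it has no internal zeros. The other two
factors above are positive and log-concave in $j$. Hence the distribution of
$J$ is unimodal.

By (\ref{eq:balance}) and (\ref{eq:couple}), both $\Pr(J\le k)$ and
$\Pr(J\ge k)$ are at least $1/4$. So there are values $j_1\le k\le j_2$, each
of probability at least $1/(4(N+1))$. By unimodality
$\Pr(J=k)\ge1/(4(N+1))$. Using (\ref{eq:couple}) again, we obtain
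$\mu(\Omega)\ge1/(8(N+1))$.

\medskip\noindent
{\em Case 2: $1/(16N^2)\le t\le1$.}
We may assume $\mu(\Omega)\le1/3$, so that both sides of (\ref{eq:balance}) are
at least $1/3$. Let $\kappa(M)<k<\kappa(M')$, and consider the hybrids
$H_{[0]}=M,H_{[1]},\ldots,H_{[N]}=M'$. Take the least $i\ge0$ with
$\kappa(H_{[i+1]})\ge k$, and put $H=H_{[i]}$, $H'=H_{[i]^c}$.

By Lemma \ref{lem:hybrid}(ii), $H$ and $H_{[i+1]}$ differ by a transposition.
Either $H_{[i+1]}\in\Omega$, or Lemma \ref{lem:gap} applies. In both cases $H$
belongs to the set $\Lambda$ of matchings which have $\kappa\ge k-2$ and lie
within distance $5$ of $\Omega$. We have $|\Lambda|\le N^{10}h_k$, and so
\[
 \mu(\Lambda)\le N^{10}t^{-2}\mu(\Omega).
\]

For every $I$ we have
$\kappa(\tilde H_I)+\kappa(\tilde H_{I^c})=\kappa(M)+\kappa(M')$. Since
$|\partial[i]|\le1$, Lemma \ref{lem:hybrid}(i) gives
$\kappa(H)+\kappa(H')\le\kappa(M)+\kappa(M')+2$. Therefore
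\[
 \mu(M)\mu(M')\le t^{-2}\mu(H)\mu(H').
\]
By Lemma \ref{lem:hybrid}(iii), each pair $(H,H')$ arises from at most $2N^5$
pairs $(M,M')$. Summing over $(M,M')$, we find
\[
 \frac19\le2N^5t^{-2}\mu(\Lambda)\le2N^{15}t^{-4}\mu(\Omega)
 \le2^{17}N^{23}\mu(\Omega).
\]
This completes the proof. \qed

\subsection{A proof of Theorem \ref{th:sample}}\label{sec:proofsample}

We use the following result of \citet{JSV}; see also \citet{JVV} for the
relation between counting and sampling. Let $A$ be a matrix with positive
rational entries. Its permanent can be estimated within a factor
$1\pm\varepsilon$, with failure probability $\eta$, in time polynomial in the
size of $A$, $1/\varepsilon$ and $\log(1/\eta)$. A permutation $M$ can be
sampled with probability proportional to $\prod_iA_{i,M(i)}$, up to total
variation distance $\varepsilon$, in time polynomial in the size of $A$ and
$\log(1/\varepsilon)$. For the matrix with entries $t^{w_{ij}}$, these
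algorithms estimate $h(t)$ and sample from $\mu_t$.

Put $t_j=(1+1/N)^j$ for $|j|\le N^3$. These are rationals of polynomial size,
and they range from below $1/N!$ to above $N!$. If $t\le t_j\le(1+1/N)t$, then
$h(t_j)\le e\,h(t)$, and hence $\mu_{t_j}(\Omega)\ge\mu_t(\Omega)/e$.

A {\em trial} chooses $j$ uniformly, draws $M$ from $\mu_{t_j}$, and succeeds
if $M\in\Omega$. Its probability of success is
\begin{equation}\label{eq:p}
 p=\frac{h_k}{2N^3+1}\sum_{|j|\le N^3}\frac{t_j^k}{h(t_j)} .
\end{equation}
If $h_k>0$, Theorem \ref{th:hit} gives $1/p=O(N^{26})$. Conditioned on success,
$M$ is uniform on $\Omega$.

For (i), run $O(N^{26}\log(2/\varepsilon))$ trials and output $X(M)$ for the
first success. With probability at least $1-\varepsilon/2$ there is one. We
draw each sample so accurately that the errors in total variation add up to at
most $\varepsilon/2$.

For (ii), estimate $p$ within a factor $1\pm\varepsilon/4$ from
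$O(N^{26}/\varepsilon^2)$ trials, and estimate every $h(t_j)$ within a factor
$1\pm\varepsilon/4$. The total failure probability, including the errors of the
sampler, can be kept below $1/4$. Solving (\ref{eq:p}) for $h_k$ gives an
estimate within a factor $1\pm\varepsilon$. If $h_k=0$, no trial succeeds and
the estimate is $0$. The required sum equals
$h_k/(\prod_ix_{i+}!\prod_jx_{+j}!)$. \qed

\section{Concluding remarks}\label{sec:discussion}

We have shown that, for any fixed number of subtables, every Markov basis gives
a rapidly mixing walk on the fibers whose depth is proportional to the sample
size. For one subtable, all fibers can be sampled in polynomial time. The
$p$-value of a conditional test based on an efficiently computable statistic
can then be estimated to a prescribed additive error in polynomial time.

The exponents in our bounds are large, and we have not computed $\gamma$. It
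would be useful to find realistic bounds for particular models. In the models
of \citet{HTY} with a triangular subtable, we do not know whether the moves of
degree two mix rapidly on the fibers of small depth as well.

For two or more subtables the fibers near the boundary remain open. Proposition
\ref{prop:sharp} shows that they cannot be explored with moves of bounded
degree. With unit margins and $x(S_2)=0$, a fiber is the set of perfect
matchings with a prescribed number of red edges in an arbitrary bipartite
graph. An extension of Theorem \ref{th:sample} to $q=2$ would thus give an
approximation scheme for the number of exact matchings, and we know of no such
scheme.

\end{document}
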